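# Sharing the Value of Pooled Capacity: A 2/9-Core for Every Uniform Bin Packing Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a uniform bin packing game, owners of identical bins and owners of items cooperate to pack as much volume as possible, and must then divide the proceeds. A stable division need not exist, so one asks for the smallest tax on breakaway coalitions that always restores stability. Faigle and Kern conjectured that the answer is 1/7. The best upper bound has been 1/4 since 2013. We lower it to 2/9. Equivalently, the configuration linear program for the multiple subset sum problem has integrality gap at most 9/7, down from 4/3. The packing comes from a polynomial-time greedy algorithm, and the payments come from explicit dual prices. We also prove the conjectured bound of 1/7 for all games with at least 183 bins. The full conjecture remains open.

## 1 Introduction

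Pooling capacity is a basic way to create value in logistics. A group of truck owners and cargo owners can fill its vehicles better than smaller groups could, because it has more combinations of cargo to choose from. The pool survives only if its revenue is divided so that no subgroup prefers to leave.

Faigle and Kern (1993) modeled this situation as a **bin packing game**. Some players own a bin of unit capacity, the others own an item, and a coalition earns the total size that it can pack. Because items are indivisible, every division of the revenue may be blocked by some coalition. The standard remedy is to tax departing coalitions at a rate $\epsilon$. How large must this rate be?

An example with two bins shows that $1/7$ can be necessary, and Faigle and Kern conjectured that it always suffices. The upper bound was lowered from $1/2$ to $1/3$, then to $35/108$, and in 2013 to $1/4$. To our knowledge, it has not been improved since.

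Much of the difficulty comes from items slightly larger than half a bin. Two of them cannot share a bin, and one alone wastes almost half of it. We propose Priority Packing (Algorithm 1), which treats each such item as if it filled two thirds of a bin. This steers small items toward the bins that need them, and it lets us read dual prices off the final packing.

### 1.1 Main Contributions

**A tax of 2/9.** Every uniform bin packing game has a nonempty $2/9$-core (Theorem 1). There is no restriction on the item sizes or on the number of bins.

**An explicit algorithm.** The packing and the payments are computed in polynomial time without solving a linear program. The payments are covered by the value that the algorithm itself packs.

**Large games.** The $1/7$-core is nonempty whenever there are at least 183 bins (Theorem 2). We do not settle the conjecture for smaller games. The optimal universal tax now lies in $[1/7,\,2/9]$.

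### 1.2 Related Work

Faigle and Kern (1993) introduced the game and the taxation model, and proved the bound $1/2$. Woeginger (1995) obtained $1/3$, and Kern and Qiu (2012) obtained $35/108$. The closest result to ours is the bound $1/4$ of Kern and Qiu (2013); see also Qiu and Kern (2016). Kuipers (1998) proved the conjecture when all items are larger than $1/3$. Faigle and Kern (1998) expressed the minimal tax as an integrality gap. They also showed that any fixed positive tax suffices once the number of bins is large enough, and Theorem 2 is a quantitative form of that statement. Paying players according to dual prices goes back to Owen (1975).

The underlying optimization problem is multiple subset sum. It has an approximation scheme (Caprara, Kellerer and Pferschy, 2000), but a guarantee against the integer optimum does not bound the tax. Filling one bin at a time as fully as possible is a classical heuristic. Caprara and Pferschy (2004) analyzed it for bin minimization by weighting each item relative to the load of its bin, and they later studied variants that favor large items (Caprara and Pferschy, 2005). We use both ideas. Our proof for large games matches items to slightly larger slots, a standard device in the probabilistic analysis of packing (Coffman and Lueker, 1991).

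## 2 Model

**Notation.** For a vector $c$ and a set $S$, write $c(S)=\sum_{i\in S}c_i$. Let $t^+=\max\{t,0\}$.

There are $k\ge1$ bins of capacity one and a set $I$ of $n$ items with sizes $a_i\in(0,1]$. A set $G\subseteq I$ is *feasible* if $a(G)\le1$. Every bin and every item is a player. The value $v(S)$ of a coalition is the largest total size of its items that can be packed into its bins. Let $\mathrm{OPT}$ be the value of the grand coalition. The *$\epsilon$-core* consists of the nonnegative payment vectors that sum to at most $\mathrm{OPT}$ and give every coalition $S$ at least $(1-\epsilon)v(S)$.

**Benchmark.** The configuration linear program has one variable for each feasible set:
$$
\mathrm{LP}=\max\Big\{\sum_G a(G)\,y_G\ :\ \sum_G y_G\le k,\quad \sum_{G\ni i}y_G\le1\ \ \forall i\in I,\quad y\ge0\Big\}.
$$
We call a solution of its dual a *certificate*. It consists of a bin price $\lambda\ge0$ and item prices $\pi\ge0$ that *cover* every feasible set $G$:
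$$
\lambda+\pi(G)\ge a(G).
$$
Its *cost* is $k\lambda+\pi(I)$. The following standard fact connects certificates to payments (Faigle and Kern, 1998).

**Lemma 1.** *If a certificate has cost at most $\mathrm{OPT}/(1-\epsilon)$, then paying $(1-\epsilon)\lambda$ to each bin and $(1-\epsilon)\pi_i$ to each item $i$ gives a point of the $\epsilon$-core. The $\epsilon$-core is nonempty if and only if $\mathrm{OPT}\ge(1-\epsilon)\mathrm{LP}$.*

**Example 1** (Faigle and Kern). Take two bins, three items of size $1/2$, and one item of size $1/2+\delta$ with $\delta>0$ small. Then $\mathrm{OPT}=3/2+\delta$. Putting weight $1/2$ on each pair of equal items and on the last item gives $\mathrm{LP}\ge7/4$. Hence no tax below $1/7$ works for all games.

## 3 Warm-up: Fullest First

The most natural algorithm fills the bins one at a time, always choosing a feasible set of maximum size. It can use up the small items too early.

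**Example 2.** Take three bins, three items of size $0.33$, and three items of size $0.51$. Fullest First puts the small items together and leaves two bins about half empty, packing $2.01$ in total. Pairing each small item with a larger one packs $2.52$.

Items of size strictly between $1/2$ and $2/3$ are responsible for these light bins. Any collection of other items that does not fit in one bin has a feasible subset of size at least $2/3$. We therefore let the algorithm value each item in this range at $2/3$. In Example 2, a mixed pair then scores $2/3+0.33>0.99$, and the algorithm finds the optimum.

## 4 Priority Packing

### 4.1 Preliminaries

Items of size at most $2/9$ will be inserted at the end. We classify the others as follows.

| Class | small | medium | awkward | large |
|---|---|---|---|---|
| Size | $(2/9,1/3]$ | $(1/3,1/2]$ | $(1/2,2/3)$ | $[2/3,1]$ |

A feasible set $G$ of these items has at most four members, of which at most one is awkward. If none is, we call $G$ *plain*. Otherwise, the other members form its *tail* $T$, and $a(T)<1/2$. We assign a *priority* $p(G)$ to each type of set.

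| Type | Tail | Priority |
|---|---|---|
| plain | not applicable | $a(G)$ |
| lone | empty | $2/3$ |
| S | one small item | $2/3+a(T)$ |
| SS | two small items | $2/3+a(T)$ |
| M | one medium item | $2+a(T)$ |

Only SS-sets and M-sets have priority above one, and only M-sets have priority above two. In an SS-set, each small item has size below $5/18$, and the awkward item has size below $5/9$. Every feasible set satisfies
$$
a(G)\le\min\{1,p(G)\}\le a(G)+\tfrac16. \tag{1}
$$

### 4.2 Algorithm

> **Algorithm 1: Priority Packing**
> 1. Set aside all items of size at most $2/9$.
> 2. For $j=1,\dots,k$, put into bin $j$ a feasible set $B_j$ of remaining items with maximum priority. Break ties in favor of larger total size.
> 3. Insert the items set aside, one at a time, into any bin with room. Discard those that do not fit.

**Theorem 1.** *Let $\mathrm{ALG}$ be the total size packed by Algorithm 1. A certificate of cost at most $\frac97\mathrm{ALG}$ can be computed in time polynomial in $n$ and $k$. Consequently, $\mathrm{OPT}\ge\frac79\mathrm{LP}$, and the $2/9$-core of every uniform bin packing game is nonempty.*

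Step 3 is easy to account for, as is the case in which Step 2 leaves nothing unpacked. For the rest of this section, we therefore assume that all sizes exceed $2/9$ and that the set $R$ of unpacked items is nonempty.

### 4.3 Structure of the Packing

We identify a bin with its contents and call their total size its *load*. Let $b=p(B_k)$ be the last priority, and let $\beta=\min_j a(B_j)$ be the smallest load.

**Lemma 2.** *The priorities $p(B_j)$ are nonincreasing, and $b\ge2/3$. If a feasible set $G$ meets some bin, then the first such bin has priority at least $p(G)$. If it meets none, then $p(G)\le b$.*

When all bins are fairly full, every feasible set can be covered by the price of its first packed item.

**Lemma 3.** *If $\beta\ge13/18$, there is a certificate of cost at most $\frac97\mathrm{ALG}$.*

From now on, assume that $\beta<13/18$. The last bin then has room for another item, which restricts where the small items can be.

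**Lemma 4.** *Exactly one of the following holds.*

* *(a) There is no lone bin, $B_k$ is plain, and $b=\beta$.*
* *(b) $B_k$ is lone, $b=2/3$, and $\beta=a(B_k)$. The set $R$ consists of awkward items of size at most $\beta$ and at most one medium item.*

*In both cases, every item with $a_i\le1-b$ lies in a bin of priority at least $b+a_i$.*

Define the *level* of item $i$ by $q_i=\min\{1,p(B_j)\}$ if $i\in B_j$, and by $q_i=b$ if $i\in R$. The next lemma says that a nearly full set cannot consist mostly of low-level items.

**Lemma 5.** *Every feasible set $G$ with $a(G)\ge b$ satisfies*
$$
\sum_{i\in G}\frac{a_i}{q_i}\le2-\frac{b}{a(G)}.
$$

### 4.4 Prices

Call an awkward item *spare* if it is unpacked or alone in its bin. Set
$$
\gamma=1-\frac{2}{9b}.
$$
Since $2/3\le b<13/18$, we have $2/3\le\gamma<9/13$ and $\gamma\le b$. We think of $\gamma$ as the rent of a bin, which is shared among its items. The *rent* $w_i$ of each item that is not spare is defined as follows.

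* In a plain bin $B$, let $w_i=\gamma a_i/a(B)$.
* In an S-bin or SS-bin, the awkward item has rent $1/2$, and the tail items share $\gamma-1/2$ equally.
* In an M-bin, the medium item $z$ has rent $\gamma/3$ if it fits together with some spare item, and rent $\gamma a_z$ otherwise. The awkward item has rent $\gamma-w_z$.
* For an unpacked item that is not spare, let $w_i=a_i$.

**Lemma 6.** *The rents satisfy $w_i\le a_i$. Every packed item that is not awkward satisfies $w_i\le\gamma a_i/q_i$. Every feasible set $G$ without a spare item satisfies*
$$
w(G)\le\gamma+\tfrac29a(G).
$$

Lemma 6 suggests pricing a bin at $\frac97\gamma$ and an item at $\frac97(a_i-w_i)$. A lone bin cannot afford this bin price, so in case (b) we blend these prices with the item sizes. Let $\kappa=1$ in case (a), and $\kappa=3\beta/2\in(3/4,1)$ in case (b). Define
$$
\lambda=\tfrac97\kappa\gamma,\qquad
\pi_i=\begin{cases}(a_i-\beta)^+&\text{if $i$ is spare},\\[2pt] \frac97\kappa(a_i-w_i)+(1-\kappa)a_i&\text{otherwise.}\end{cases} \tag{2}
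$$
Blending leaves a surplus in every bin that is not lone. We spend it on two adjustments, which matter only in case (b).

1. Raise the price of each small item in an SS-bin by $\frac2{15}(1-\kappa)$.
2. If case (b) holds and $R$ contains a medium item $u$, replace its price by $\frac27(1-\kappa)H$. Here $H$ is the total load of the plain bins, S-bins and M-bins.

**Lemma 7.** *The adjusted prices form a certificate of cost at most $\frac97\mathrm{ALG}$.*

The second adjustment handles the situation in Example 1, where one medium item is left without a partner.

## 5 Large Games

With many bins, random sampling rounds the linear program with little loss. Let $h_t=1+\frac12+\dots+\frac1t$.

**Proposition 1.** *If every feasible set has at most $t$ items, then $\mathrm{LP}-\mathrm{OPT}\le\frac34h_t\sqrt k$.*

Items of size at most $1/7$ cannot occur in a minimal counterexample to the conjecture, so only $t\le6$ is needed.

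**Theorem 2.** *If $k\ge183$, then $\mathrm{OPT}\ge\frac67\mathrm{LP}$, and the $1/7$-core is nonempty.*

## 6 Conclusion

A tax of $2/9$ stabilizes every uniform bin packing game, and the conjectured tax of $1/7$ stabilizes every game with at least 183 bins. Closing the remaining gap requires a different packing rule. If the small items of Example 2 have size exactly $1/3$, then Algorithm 1 packs $2.02$ out of $2.53$, which is less than $6/7$. Can exchanges between bins be combined with explicit prices to reach the conjectured bound? What is the optimal tax when the bins have different capacities?

## References

A. Caprara, H. Kellerer and U. Pferschy (2000). The multiple subset sum problem. *SIAM Journal on Optimization* 11.

A. Caprara and U. Pferschy (2004). Worst-case analysis of the subset sum algorithm for bin packing. *Operations Research Letters* 32.

A. Caprara and U. Pferschy (2005). Modified subset sum heuristics for bin packing. *Information Processing Letters* 96.

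E. G. Coffman and G. S. Lueker (1991). *Probabilistic Analysis of Packing and Partitioning Algorithms*. Wiley.

U. Faigle and W. Kern (1993). On some approximately balanced combinatorial cooperative games. *Zeitschrift für Operations Research* 38, 141–152.

U. Faigle and W. Kern (1998). Approximate core allocation for binpacking games. *SIAM Journal on Discrete Mathematics* 11.

W. Kern and X. Qiu (2012). Integrality gap analysis for bin packing games. *Operations Research Letters* 40.

W. Kern and X. Qiu (2013). The 1/4-core of the uniform bin packing game is nonempty. *Computing and Combinatorics (COCOON)*.

J. Kuipers (1998). Bin packing games. *Mathematical Methods of Operations Research* 47, 499–510.

P. Massart (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18.

G. Owen (1975). On the core of linear production games. *Mathematical Programming* 9, 358–370.

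X. Qiu and W. Kern (2016). Approximate core allocations and integrality gap for the bin packing game. *Theoretical Computer Science* 627.

G. J. Woeginger (1995). On the rate of taxation in a cooperative bin packing game. *Zeitschrift für Operations Research* 42, 313–324.

## Appendix A: Missing Proofs for Sections 2 and 4

Throughout, $\alpha=a(G)$ is the size of the feasible set under discussion. The letters $\ell,x,y,z,u$ denote items and also their sizes. We use the increasing concave function
$$
g(x)=\frac{x}{2/3+x},\qquad g(2/9)=\tfrac14,\quad g(1/4)=\tfrac3{11},\quad g(5/18)=\tfrac5{17}.
$$

### A.1 Proof of Lemma 1

Sum the covering inequalities over the bins of an optimal packing for a coalition $S$. This shows that the prices of the members of $S$ total at least $v(S)$, which proves the first claim. By duality, a certificate of cost $\mathrm{LP}$ exists, so $\mathrm{OPT}\ge(1-\epsilon)\mathrm{LP}$ is sufficient.

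Conversely, take a point of the $\epsilon$-core. Lower every bin payment to the smallest one and divide all payments by $1-\epsilon$. The result is a certificate of cost at most $\mathrm{OPT}/(1-\epsilon)$. ∎

### A.2 Proof of Lemma 2

A feasible set remains available until one of its items is packed. This gives every claim except $b\ge2/3$.

Let $X=B_k\cup R$ be the set of items available in the last round. If $X$ contains an item larger than $1/2$, or two medium items, then it has a feasible subset of priority at least $2/3$.

Otherwise, all feasible subsets of $X$ are plain, and $X$ is infeasible because $R\ne\emptyset$. Add its items to a bin in decreasing order of size until one does not fit. That item is small, so the load reached exceeds $2/3$. ∎

### A.3 Proof of Lemma 3

Let $\lambda=\frac97\beta\ge13/14$. For a bin $B$, put $q=\min\{1,p(B)\}$ and give each of its items the price $(q-\lambda)^+$. Unpacked items have price zero.

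By Lemma 2 and (1), a feasible set that meets a bin is covered by $\lambda$ and the price of its first packed item. Any other feasible set has size at most $\min\{1,b\}\le\beta+1/6\le\lambda$.

It remains to show that $\lambda+\pi(B)\le\frac97a(B)$ for every bin. This is immediate if $q\le\lambda$. Otherwise, since no bin is lone, there are three cases.

* If $B$ is plain, then $q=a(B)$ and $\lambda+\pi(B)\le4q-\frac{39}{14}\le\frac97q$.
* If $B$ is an S-bin or M-bin, then $\lambda+\pi(B)\le2q-\frac{13}{14}\le\frac97(q-\frac16)\le\frac97a(B)$.
* If $B$ is an SS-bin, then $\lambda+\pi(B)\le3-\frac{13}7<\frac97\cdot\frac{17}{18}\le\frac97a(B)$. ∎

### A.4 Proof of Lemma 4

Bins of type S, SS and M have load above $13/18$. If there is no lone bin, the lightest bin is therefore plain, and $b\le\beta\le a(B_k)\le b$. This gives (a).

If there is a lone bin, then $b=2/3$ by Lemma 2. By the tie-breaking rule, every bin after a lone bin is lone and no heavier. Thus $B_k$ is lone and lightest. No unpacked item is larger than $\beta$, since it would have been preferred to $B_k$. No unpacked item is small, since it could have been added to $B_k$. Two medium items have priority above $2/3$, so at most one is unpacked. This gives (b).

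Now let $a_i\le1-b$, and suppose that $i\notin B_k$. Then $B_k\cup\{i\}$ is feasible with priority $b+a_i$. The first bin meeting this set has at least that priority. It is therefore not $B_k$, so it contains $i$.

It remains to rule out $i\in B_k$, which could happen only in case (a). Take $r\in R$. The previous paragraph gives $a_r>1-b\ge a_i$. Since $a_r\le b$, the pair $\{r,i\}$ is feasible. It was available in the last round, so $a_r+a_i\le b$. Replacing $i$ by $r$ in $B_k$ gives a set of size greater than $b$ and at most
$$
2b-2a_i<\tfrac{13}9-\tfrac49=1.
$$
This contradicts the choice of $B_k$. ∎

### A.5 Proof of Lemma 5

All levels lie in $[b,1]$. By Lemma 2 and (1), the highest level in a feasible set is at least the size of that set. Let $i$ have the highest level in $G$, and put $r=\alpha-a_i$.

If $r\le b$, the sum is at most $1-r/\alpha+r/b\le2-b/\alpha$.

Otherwise, put $e=r-b$. Then $0<e<7/9-2/3=1/9$. Let $j$ have the highest level in $G\setminus\{i\}$, so that $q_j\ge r$. We claim that
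$$
a_j(q_j-b)\ge e(1-b).
$$
This is immediate if $a_j>1-b$. If $a_j\le1-b$, Lemma 4 gives $a_j(q_j-b)\ge a_j^2>4/81>1/27\ge e(1-b)$. Hence
$$
\sum_{h\in G\setminus\{i\}}\frac{a_h}{q_h}\le\frac rb-\frac{a_j(q_j-b)}{b\,q_j}\le\frac{r-e(1-b)}b=1+e.
$$
The full sum is at most $1+e+a_i/\alpha\le1+(e+a_i)/\alpha=2-b/\alpha$. ∎

### A.6 Proof of Lemma 6

**Step 1 (Individual rents).** The bound $w_i\le\gamma a_i/q_i$ is immediate in plain bins and for medium items in M-bins. A small item in an SS-bin has level one and rent $(\gamma-\frac12)/2<5/52<\gamma a_i$.

For the small item $x$ in an S-bin, we need $1-\frac1{2\gamma}\le g(x)$. If $b=2/3$, the left side equals $g(2/9)$. If $b>2/3$, the bin has priority below $b+x$, so Lemma 4 forces $x>1-b>5/18$. Then $g(x)>5/17$, while the left side is below $5/18$.

Since $\gamma\le b\le q_i$, all these items satisfy $w_i\le a_i$. So does every awkward item that is not spare, because its rent is at most $\max\{1/2,\,2\gamma/3\}=1/2$.

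**Step 2 (Plain sets).** If $\alpha<b$, then $w(G)-\frac29\alpha\le\frac79\alpha<\gamma$. Otherwise, Lemma 5 and $a(G\cap R)\le b$ give
$$
w(G)\le\gamma\Big(2-\frac b\alpha\Big)+\Big(1-\frac\gamma b\Big)b=\gamma+\alpha\cdot\frac{b(\alpha-\gamma)}{\alpha^2}.
$$
The last fraction is increasing in $\alpha$ on $(0,1]$, so it is at most $b(1-\gamma)=2/9$.

**Step 3 (Sets with an awkward item).** Let $\ell\in G$ be awkward and not spare. Then $w_\ell-\frac29\ell\le7/18$.

If the tail is empty or is one small item, then $w(G)-\frac29\alpha\le\frac7{18}+\frac7{27}<\frac23\le\gamma$.

Suppose the tail consists of small items $x$ and $y$. Both are below $5/18<1-b$. Lemma 4 and Step 1 give
$$
w_x\le\gamma g(x),\qquad w_y\le\gamma g(y). \tag{3}
$$
By concavity, $g(x)+g(y)\le6/11$. Since $\alpha>17/18$, we get $w(G)-\frac29\alpha\le\frac{47}{162}+\frac6{11}\gamma\le\gamma$.

Finally, suppose the tail is a medium item $z$. If $z$ lies in an M-bin, then $w_z\le\gamma z$ and
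$$
w(G)-\tfrac29\alpha\le\tfrac7{18}+\tfrac12\big(\gamma-\tfrac29\big)\le\gamma.
$$
Otherwise, Lemma 2 shows that $\ell$ lies in an M-bin $\{\ell,z'\}$ with $z'\ge z$. It also shows that $z$ fits with no spare item, since such a pair would have to meet an M-bin. Hence $z'$ fits with no spare item either, and
$$
w_\ell=\gamma(1-z')\le\gamma(1-z). \tag{4}
$$
Therefore $w(G)\le\gamma+(1-\gamma)z\le\gamma+\alpha/6$. ∎

### A.7 Proof of Lemma 7

The prices are nonnegative by Lemma 6.

**Step 1 (Cost).** A lone bin of load $f$ costs $\frac97\beta+(f-\beta)\le\frac97f$. In any other bin the rents sum to $\gamma$, so its cost under (2) is
$$
\tfrac97\kappa f+(1-\kappa)f=\tfrac97f-\tfrac27(1-\kappa)f.
$$
In an SS-bin, this surplus pays for the first adjustment, because $\frac27\cdot\frac{17}{18}>\frac4{15}$. The surplus of the plain bins, S-bins and M-bins pays for $u$. Every other unpacked item has price zero. The total cost is thus at most $\frac97\mathrm{ALG}$.

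**Step 2 (Sets containing neither a spare item nor $u$).** By Lemma 6,
$$
\lambda+\pi(G)\ge\tfrac97\kappa\big(\gamma+\alpha-w(G)\big)+(1-\kappa)\alpha\ge\alpha.
$$

**Step 3 (Sets containing a spare item $\ell$).** We have $\ell-\pi_\ell=\min\{\ell,\beta\}\le2\kappa/3$. If the tail $T$ is empty, then $G$ is covered because $\lambda\ge6\kappa/7$.

Otherwise, $p(G)>8/9>b$. By Lemma 2, some bin of priority at least $p(G)$ meets $G$. That bin is not lone, so it contains a tail item. By (2), every packed tail item satisfies
$$
a_i-\pi_i\le\tfrac\kappa7(9w_i-2a_i).
$$

Suppose $T=\{x\}$. If $x$ is small, then $q_x\ge2/3+x$, and so $w_x\le\gamma g(x)\le\gamma(\frac29+\frac x3)$. The last inequality is equivalent to $(x-\frac13)(x-\frac43)\ge0$. If $x$ is medium, then it lies in an M-bin and fits with a spare item, so $w_x=\gamma/3\le\gamma(\frac29+\frac x3)$. In either case,
$$
\lambda+\pi_x-x\ge\kappa\Big[\tfrac97\gamma\Big(\tfrac79-\tfrac x3\Big)+\tfrac27x\Big]\ge\tfrac23\kappa,
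$$
where we used $\gamma\ge2/3$. Thus $G$ is covered.

Suppose $T=\{x,y\}$. Then $p(G)>1$, so one tail item, say $x$, lies in an SS-bin. It has rent $\gamma/2-1/4$ and receives the first adjustment. As in (3), $y$ is packed and $w_y\le\gamma g(y)$. Hence
$$
\lambda+\pi(T)-a(T)\ge\kappa\Big[\tfrac97\Big(\tfrac\gamma2+\tfrac14-\gamma g(y)\Big)+\tfrac27(x+y)\Big]+\tfrac2{15}(1-\kappa).
$$
For $y\le5/18$, the bracket is increasing in $\gamma$ and $x$ and decreasing in $y$. At $\gamma=2/3$, $x=2/9$, $y=5/18$, it equals $305/476>16/25$. The right side is therefore at least
$$
\tfrac{16}{25}\kappa+\tfrac2{15}(1-\kappa).
$$
This affine function equals $5/9$ at $\kappa=5/6$, and its slope lies between $0$ and $2/3$. It is thus at least $\min\{2\kappa/3,\,5/9\}$. Since $\ell<5/9$, this is at least $\ell-\pi_\ell$, and $G$ is covered.

**Step 4 (Sets containing $u$).** Here $b=\gamma=2/3$ and $w_u=u$. By Lemma 2, $u$ fits with no spare item. Lemma 6 therefore gives $\sigma:=\frac23+\frac29\alpha-w(G)\ge0$, and we have
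$$
\lambda+\pi(G)-\alpha\ge\tfrac97\kappa\sigma+(1-\kappa)\big(\tfrac27H-u\big).
$$
Because $\kappa\ge3(1-\kappa)$, it suffices to prove $H+\frac{27}2\sigma\ge\frac72u$. Written out, this is
$$
H+9+3\alpha-\tfrac{27}2\,w(G\setminus\{u\})\ge17u. \tag{5}
$$

The case $G=\{u\}$ is immediate. If $G=\{\ell,u\}$ with $\ell$ awkward, the argument for (4) shows that $\ell$ lies in an M-bin of load at least $\alpha$ and that $\frac{27}2w_\ell\le9-9u$. The left side of (5) is then at least $4\alpha+9u\ge17u$.

Now let $G$ be plain. Every $i\in G\setminus\{u\}$ is packed, and $\frac{27}2w_i\le9a_i/q_i$. If $i$ lies in an SS-bin, we have the stronger bound $\frac{27}2w_i=\frac98\le9a_i/q_i-\frac78$. Let $H'$ equal $H$ plus $7/8$ for each item of $G$ in an SS-bin, and put $\Sigma=\sum_{i\in G\setminus\{u\}}a_i/q_i$. It suffices to prove
$$
H'+9+3\alpha-9\Sigma\ge17u. \tag{6}
$$
Since $u\le1/2$ and $\alpha\le1$, we have
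$$
4\alpha+9u/\alpha\ge u(8\alpha+9/\alpha)\ge17u. \tag{7}
$$

*Suppose $G\setminus\{u\}$ lies in one bin.* Its items have level at least $\alpha$, so $\Sigma\le1-u/\alpha$. Moreover, $H'\ge\alpha$, for the following reasons.

* A plain bin has load equal to the level of its items.
* An S-bin or M-bin has load above $\frac12+(\alpha-u)\ge\alpha$.
* An SS-bin contributes $7/4$ to $H'$ if it holds two items of $G$. If it holds one, it contributes $7/8$, while $\alpha<7/9$.

Thus (6) follows from (7).

*Otherwise, $G=\{u,i,j\}$ with $i$ and $j$ in different bins,* because $u$ does not fit with three further items. Let $q_i\ge q_j$, so that $q_i\ge\alpha$. By (1), the bin of $i$ contributes at least $\alpha-1/6$ to $H'$. The bin of $j$ contributes at least $2/3$.

If the bin of $j$ consists of two medium items, both are at least as large as $u$, by the greedy choice. Then $\alpha>2u+2/9$, and $H'\ge2u+\alpha-1/6>4u$. Lemma 5 gives
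$$
\Sigma+\tfrac32u\le2-\tfrac2{3\alpha}\le1+\tfrac\alpha3.
$$
Hence $9+3\alpha-9\Sigma\ge\frac{27}2u$, and (6) follows.

In the remaining case, note that $a_j<4/9$. A bin holding only one medium item would have priority below $b$, and a medium item does not fit with a large one. So the bin of $j$ is an M-bin or contains a small item, and Lemma 4 gives $q_j\ge8/9$. Therefore
$$
\Sigma\le\frac{a_i}\alpha+\frac98a_j\le1-\frac u\alpha+\frac1{18}.
$$
Together with $H'\ge\alpha+1/2$ and (7), this proves (6). ∎

### A.8 Proof of Theorem 1

If Step 3 of the algorithm discards an item, every bin has load above $7/9$. Then $\lambda=1$, $\pi=0$ is a certificate of cost $k\le\frac97\mathrm{ALG}$.

Otherwise, first construct a certificate for the items larger than $2/9$. If Step 2 packs all of them, take $\lambda=0$ and $\pi=a$. If it does not, use Lemma 3 or Lemma 7. The cost is at most $9/7$ times the size packed in Step 2. Now give each item set aside the price $a_i$. All feasible sets are then covered, and the cost and the packed size rise by the same amount.

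Step 2 examines $O(n^4)$ sets per bin, and all prices are given by explicit formulas. The remaining claims follow from weak duality and Lemma 1. ∎

## Appendix B: Missing Proofs for Section 5

### B.1 Proof of Proposition 1

We use the following inequality of Massart (1990). If $\hat\Phi$ is the empirical distribution function of $k$ independent samples from a distribution function $\Phi$, then
$$
\Pr\big[\sqrt k\,\sup(\Phi-\hat\Phi)>s\big]\le e^{-2s^2}\qquad\text{for all } s\ge s_0:=\sqrt{(\ln2)/2}.
$$
Since $s_0+\int_{s_0}^\infty e^{-2s^2}\,ds<0.59+0.16$, it follows that
$$
\mathbb E\big[k\sup(\Phi-\hat\Phi)\big]\le\tfrac34\sqrt k. \tag{8}
$$

**Step 1 (Rounding).** Number the items so that $a_1\ge\dots\ge a_n$, and put $a_{n+1}=0$. Take an optimal solution $y$ of the linear program, and add weight to the empty set so that $\sum_Gy_G=k$. For each bin, independently sample a set with probabilities $y_G/k$. Each occurrence of item $i$ in a sampled set creates a *slot* of size $a_i$ in that bin. Let $X_i$ be the number of such slots, so that $\mathbb EX_i\le1$.

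Process $i=1,\dots,n$ in order. Open the $X_i$ new slots, and then place item $i$ in any open empty slot if there is one. Every item occupies a slot at least as large as itself, so the packing is feasible.

**Step 2 (Loss).** Let $S_i=X_1+\dots+X_i$ and $D_i=\mathbb ES_i-S_i$, with $D_0=0$. The number of open empty slots after step $i$ is
$$
\max_{0\le h\le i}\ \sum_{j=h+1}^i(X_j-1)\le\max_{0\le h\le i}D_h-D_i.
$$
Hence at least $\mathbb ES_i-\max_{h\le i}D_h$ of the first $i$ items are packed. Summation by parts shows that the packed size is at least
$$
\mathrm{LP}-\sum_{i=1}^n(a_i-a_{i+1})\max_{h\le i}D_h. \tag{9}
$$

Let $S_h^r$ count the sampled sets whose $r$-th item has index at most $h$, and put $D_h^r=\mathbb ES_h^r-S_h^r$. Then $D_h=\sum_{r=1}^tD_h^r$. The $r$-th item of a feasible set has size at most $1/r$, so $D_h^r=0$ whenever $a_h>1/r$. The sum in (9) is therefore at most
$$
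\sum_{r=1}^t\frac1r\max_{0\le h\le n}D_h^r.
$$
Apply (8) to the index of the $r$-th item, taken to be $n+1$ when the set has fewer than $r$ items. The expected loss is at most $\frac34h_t\sqrt k$. ∎

### B.2 Proof of Theorem 2

We use induction on the number of items, the empty instance being trivial. Remove a smallest item, of size $s$, and pack the rest optimally. Removing it lowers $\mathrm{LP}$ by at most $s$. If it fits into some bin, the claim therefore follows from the induction hypothesis.

Otherwise, $\mathrm{OPT}>k(1-s)$. If $s\le1/7$, we are done because $\mathrm{LP}\le k$. If $s>1/2$, every feasible set has at most one item, and $\mathrm{LP}=\mathrm{OPT}$.

In the remaining case, $t=\lfloor1/s\rfloor$ lies in $\{2,\dots,6\}$. Every feasible set has at most $t$ items, and $\mathrm{OPT}>k(1-1/t)$. For each of these five values, $h_t\le3(1-1/t)$. Proposition 1 and $\sqrt k>27/2$ give
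$$
\mathrm{LP}-\mathrm{OPT}\le\tfrac94\Big(1-\frac1t\Big)\sqrt k\le\frac{9}{4\sqrt k}\,\mathrm{OPT}\le\tfrac16\mathrm{OPT}.
$$
Lemma 1 completes the proof. ∎
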